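\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[comma,authoryear]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\G{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Conservation of vorticity]{On mass conservation for signed
measure valued solutions of the two-dimensional Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inviscid vorticity equation with the exact Biot--Savart
kernel, started from an arbitrary finite signed measure, possibly with
atoms and infinite energy. We construct a global random solution for
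which the expected masses of the positive and negative parts never
exceed their initial values, and equal them at almost every time. A
single deterministic solution has this property if the initial measure
is invariant under a rotation of order at least three, or if it is
periodic and the period may be enlarged. In the plane, exceptional times
cannot be avoided.
\end{abstract}

\subjclass{Primary 35Q31 76B47, Secondary 35D30 60G57}
\keywords{Signed measure; Hahn--Jordan decomposition; Euler equations;
vortex sheet; convex integration}
\maketitle

\section{Introduction}

The vorticity of an ideal planar fluid is carried along by the flow. For
point vortices, vortex sheets and limits of large vortex systems it is a
signed measure, and the basic law of its motion is that neither positive
nor negative vorticity is created or destroyed. For a general signed
measure the energy is infinite, and this law provides the only standard
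a priori bound.

When the Biot--Savart kernel is replaced by a bounded Lipschitz one, the
equations, with or without noise, are those of \citet{MP82} and
\citet{Kot95}. \citet{RV14} showed that conservation of the two masses
of the Hahn--Jordan decomposition does not simply pass to the limit from
particle systems. They established it by another route, and asked what
becomes of their theory for the singular kernel.

With positive viscosity the singular equation is well posed for measures
\citep{GG05}, but diffusion mixes the two signs at once. The question of
mass conservation therefore belongs to the inviscid equation. There,
limits of approximate solutions may lose mass, and the lost mass may
leave a defect in the nonlinear term. This is the concentration problem
of \citet{DM87}. For data of locally finite energy, compactness methods
overcome it when the singular part has one sign \citep{Del91,Sch95}, and
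when the two signs are mirror images separated by a line \citep{LNX01}.
Without the energy bound, the solutions of \citet{Pou02} carry a defect
measure.

Here we construct global solutions with no defect which conserve both
masses, without any assumption on signs, atoms, energy or support. From
\emph{every} finite signed measure on the plane we obtain three solutions
whose \emph{average} positive and negative masses never exceed the
initial ones, and equal them for almost every time. For measures with a
rotational symmetry of order at least three we obtain one solution with
this property. The same is true of every periodic measure, provided the
period is tripled in one direction or doubled in both. These statements
make up Theorem \ref{thm:cases}. We do not know whether one solution
always suffices, and we do not treat the equation with noise.

The reason behind these results is a comparison of two constants. If a
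mass $\lambda$ is lost in $k$ symmetric portions, the defect is at most
$\lambda^2/k$. A defect of size $\alpha$ can be cancelled by one fast
vortex dipole of mass less than $\sqrt{3\alpha}$. For $k\ge3$, the lost
mass is therefore enough to repair the damage done by its loss, once it
is pooled in a single dipole.

Section \ref{sec:setting} introduces the equation and the norm used for
defects. Section \ref{sec:defect} bounds the defect of a limit of
regularized solutions, and Section \ref{sec:mass} removes it. Section
\ref{sec:cases} draws the consequences for planar and periodic flows.
Technical proofs are collected in the appendices.

The closest results are due to \citet{Li26} and \citet{DW26}. Using the
moving dipoles of \citet{BCK24}, they prove global existence for signed
measures in $H^{-1}$, which have no atoms. Their solutions are allowed to
create vorticity. We use the same dipoles, and compare the results at the
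end of Section \ref{sec:mass}.

\section{Setting of the problem}\label{sec:setting}

It is convenient to treat three situations together. In each of them, a
group $\G$ of order $k$ acts on a domain $\D$.
\begin{enumerate}
\item[(C)] $\D$ is the disjoint union of $k$ copies of $\R^2$, or of a
flat torus, and $\G$ permutes the copies cyclically.
\item[(R)] $\D=\R^2$, and $\G$ is generated by the rotation of angle
$2\pi/k$.
\item[(T)] $\D$ is a flat torus, and $\G$ is a group of translations.
\end{enumerate}
Every orbit has $k$ points, except for the origin in case (R).

On the plane, $K(x)=x^\perp/(2\pi|x|^2)$ with $x^\perp=(-x_2,x_1)$. On a
torus, $K$ is the periodic Biot--Savart kernel, which differs from the
planar one near $0$ by a smooth odd function; vorticities are then
required to have integral zero. Test functions $f$ belong to
$C_c^\infty(\D)$. Put
$$
H_f(x,y)=\tfrac12K(x-y)\cdot\{\nabla f(x)-\nabla f(y)\}
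$$
if $x\ne y$ lie in the same component of $\D$, and $H_f(x,y)=0$
otherwise. Different components are regarded as infinitely far apart. For
finite signed measures define the distributions
$$
\langle B(\mu,\mu'),f\rangle=\iint H_f(x,y)\mu(dx)\mu'(dy),
\qquad Q(\mu)=B(\mu,\mu).
$$
For bounded integrable densities, $Q(\mu)=-\mathrm{div}\{(K*\mu)\mu\}$.

We write $\|\mu\|$ for the total variation, which is the $L^1$ norm when
$\mu$ has a density. As in \citet{RV14}, $SM(m_1,m_2)$ consists of the
signed measures whose Hahn--Jordan parts $\mu^+$ and $\mu^-$ have masses
$m_1$ and $m_2$. Fix a $\G$-invariant $\nu\in SM(m_1,m_2)$ and set
$M=m_1+m_2$.

\begin{defn}\label{def:sol}
A vaguely continuous path of signed measures $\chi$, with $\|\chi_t\|$
locally bounded, is a \emph{solution} if for all $s<t$ and all test
functions $f$,
\begin{equation}\label{eq:euler}
\langle\chi_t-\chi_s,f\rangle=\int_s^t\langle Q(\chi_r),f\rangle\,dr.
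\end{equation}
\end{defn}

This is the weak vorticity formulation of \citet{Del91} and
\citet{Sch95,Sch96}. It includes the point vortex system, and for
vorticities bounded in $H^{-1}$ it gives the usual weak solutions of the
Euler equations. Testing with $f(\cdot/L)$, $L\to\infty$, shows that the
integral of $\chi_t$ over each component is constant. So if $\chi_0=\nu$,
\begin{equation}\label{eq:masses}
\chi_t^+(\D)-m_1=\chi_t^-(\D)-m_2=\tfrac12(\|\chi_t\|-M).
\end{equation}

The planar kernel $H_f$ involves only the traceless part of the Hessian
of $f$. Accordingly, for unit vectors $e$ let
$$
\langle D_{x,e},f\rangle=\frac{e^\perp\cdot\nabla^2f(x)e}{4\pi},\quad
|Df(x)|=\max_e|\langle D_{x,e},f\rangle|,\quad [f]=\sup_x|Df(x)|,
$$
and for a distribution $F$ let
$\|F\|_*=\sup\{\langle F,f\rangle:[f]\le1\}$. Let $\cE$ be the Banach
space of those $F$ with $\|F\|_*<\infty$ whose translates vary
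continuously in this norm. Let $\cP$ be the space of functions that are
linear combinations of $1,x_1,x_2,|x|^2$ on each planar component, and
constant on each torus.

For a function $g$ on $\R^2$ put $g_\ell=\ell^{-2}g(\cdot/\ell)$. Fix a
radial probability density $\rho\in C_c^\infty(\R^2)$, and for $L>1$ let
\begin{equation}\label{eq:N}
N=\frac{L^2\rho-\rho_L}{L^2-1}.
\end{equation}
Then $\int N=1$, $\int|x|^2N=0$, and $\|N\|\to1$ as $L\to\infty$. If
$\|F\|_*<\infty$, then $N_\ell*F\in\cE$ and
$\|N_\ell*F\|_*\le\|N\|\|F\|_*$. If $F\in\cE$, then $N_\ell*F\to F$ in
$\cE$ as $\ell\to0$. The same holds for $\rho$.

\begin{lemma}\label{lem:norm}
Let $g\in C_c^\infty(\R^2)$ be radial.
\begin{enumerate}[(a)]
\item If $\int|x|^2g=0$, then
$\|g_\ell*f-(\int g)f\|_\infty\le C_g\ell^2[f]$.
\item One can choose $q_f\in\cP$ so that $\{f-q_f:[f]\le1\}$ is
relatively compact in $C^1_{\rm loc}$.
\item The map $(x,y)\mapsto B(\delta_x,\delta_y)\in\cE$ is bounded, and
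continuous off the diagonal. Thus $B(\mu,\mu')$ is a Bochner integral in
$\cE$, and $\|B(\mu,\mu')\|_*\le C\|\mu\|\|\mu'\|$. Moreover
$|H_f(x,y)|\le|Df(x)|+C_f|x-y|$.
\item $\|B(g_\ell*\delta_x,g_\ell*\delta_y)\|_*\le C_g(\ell+|x-y|/\ell)$.
\item Let $w$ range over measures of integral zero and bounded mass,
supported in a fixed compact set. As the diameter of the support of $w$
tends to $0$, $\|B(b,w)\|_*\to0$ uniformly for $b$ in compact subsets of
$L^1$.
\end{enumerate}
\end{lemma}

See Appendix \ref{app:aux} for the proof. By (b), an integrable function
$w$ that annihilates $\cP$ and is supported in a given compact set belongs
to $\cE$, with $\|w\|_*\le C\|w\|$.

\section{Limits of regularized solutions}\label{sec:defect}

Let $\gamma^n$ be vaguely continuous paths of $\G$-invariant signed
measures, with $\|\gamma^n_t\|\le M$ and $\gamma_0^n\to\nu$ vaguely.
Suppose that for each $f$, locally uniformly in $t\ge0$,
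\begin{equation}\label{eq:approx}
\langle\gamma^n_t-\gamma^n_0,f\rangle
=\int_0^t\iint\theta_nH_f\,d\gamma^n_s\,d\gamma^n_s\,ds+o(1),
\end{equation}
where $0\le\theta_n\le1$ and $\theta_n(x,y)=1$ when $|x-y|\ge1/n$.

Such sequences exist: take $\theta_n=1$ and the solutions of
\citet{Yud63} issued from $\rho_{1/n}*\nu$, which are invariant because
they are unique. The definition also covers vanishing viscosity, and
kernels that are cut off near the origin.

By Ascoli's theorem, a subsequence converges vaguely for every $t$ to a
path $\gamma$ with $\gamma_0=\nu$ and
\begin{equation}\label{eq:lip}
\|\gamma_t-\gamma_s\|_*\le CM^2|t-s|.
\end{equation}
We call $\gamma$ a \emph{regularized limit}. Its \emph{lost mass} is
$$
\lambda(t)=M-\|\gamma_t\|\ge0.
$$

The map $Q$ is discontinuous both when mass is lost and when atoms form.
We therefore work near times at which neither happens abruptly. Call
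$t_0>0$ \emph{regular} if it is a point of density of a compact set $T$ on
which $\|\gamma_t\|$ and $\sum_x\gamma_t\{x\}^2$ are continuous functions
of $t$. Both functions are Borel, so by Lusin's theorem almost every time
is regular.

\begin{lemma}\label{lem:regular}
Let $t_0$ be regular and $\mu=\gamma_{t_0}$. The following hold as
$t\to t_0$ in $T$, where $\tau=|t-t_0|$.
\begin{enumerate}[(a)]
\item $\gamma_t^\pm\to\mu^\pm$ weakly.
\item For each atom $x$ of $\mu$ there are points $x(t)$ with
$\gamma_t\{x(t)\}\to\mu\{x\}$ and $|x(t)-x|=o(\sqrt\tau)$.
\item $Q(\gamma_t)\to Q(\mu)$ in $\cE$.
\item For fixed $N$ and $\beta>0$, and $\ell^2=\beta\tau\min(u,1-u)$,
$$
\sup_{0<u<1}\big\|Q\big(N_\ell*\{(1-u)\mu+u\gamma_t\}\big)-Q(\mu)\big\|_*
\to0.
$$
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:proofs}. Part (b) says that atoms move
too slowly to carry a defect. This is why the next bound contains no
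contribution from them.

\begin{thm}\label{thm:defect}
For every $k\ge1$, every regularized limit and every test function $f$,
$$
\Big|\frac{d}{dt}\langle\gamma_t,f\rangle-\langle Q(\gamma_t),f\rangle\Big|
\le\frac{\lambda(t)^2}{k}\,[f]\qquad\text{for almost every }t.
$$
\end{thm}

\begin{proof}
We begin with a fixed time $s$ and a test function $g$. Along a
subsequence, $|\gamma^n_s|$ converges vaguely to $|\gamma_s|+\sigma$, where
$\sigma\ge0$ is $\G$-invariant and has mass at most $\lambda(s)$. If $H_g$
is cut off continuously near the diagonal, it becomes continuous and
vanishes at infinity, so its integrals converge. Near the diagonal we use
the last bound of Lemma \ref{lem:norm}(c). Shrinking the cutoff gives
\begin{multline}\label{eq:instant}
\limsup_n\Big|\iint\theta_nH_g\,d\gamma^n_s\,d\gamma^n_s
-\langle Q(\gamma_s),g\rangle\Big|\\
\le\sup_\sigma\sum_x|Dg(x)|\big(|\gamma_s\{x\}|+\sigma\{x\}\big)^2,
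\end{multline}
the supremum being over all invariant $\sigma\ge0$ of mass at most
$\lambda(s)$. By invariance, $\sigma\{x\}\le\lambda(s)/k$ except at the
origin in case (R). Omitting that point,
\begin{equation}\label{eq:split}
\sum_x\sigma\{x\}^2\le\lambda(s)^2/k.
\end{equation}

Now let $t_0$ be a regular time at which $\langle\gamma_t,f\rangle$ is
differentiable, $\mu=\gamma_{t_0}$, and $0<\beta<1$. Choose finitely many
atoms $x_i$ of $\mu$ so that the squares of the masses of the others sum
to at most $\beta^2$. In case (R), add the origin to the list, with
$x_i(t)=0$ if it is not an atom.

We modify $f$ near these points. Let $\varphi:\R\to[0,1]$ be smooth, equal
to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $P_i$ be the
quadratic form whose Hessian is the traceless part of $\nabla^2f(x_i)$.
Put
$$
\psi_i(y)=\varphi(\beta\log|y|)P_i(y),\qquad
f^\tau(x)=f(x)-\tau\sum_i\psi_i\Big(\frac{x-x_i}{\sqrt\tau}\Big).
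$$
Since $\nabla^2\psi_i=\varphi(\beta\log|y|)\nabla^2P_i+O(\beta[f])$, we
have, as $\tau\to0$,
\begin{equation}\label{eq:ftau}
[f^\tau]\le(1+C\beta)[f]+o(1),\qquad
\sup_{|x-x_i|\le\sqrt\tau}|Df^\tau(x)|=o(1).
\end{equation}

Let $\tau\downarrow0$ with $t_0+\tau\in T$. By Lemma
\ref{lem:regular}(a) and (b), the mass of $|\gamma_{t_0+\tau}|$ in a
shrinking ball about $x_i$ is carried, up to $o(1)$, by a point at
distance $o(\sqrt\tau)$ from $x_i$. The same is true of $\mu$. As
$\psi_i(0)=0$,
\begin{equation}\label{eq:near}
\langle\gamma_{t_0+\tau}-\mu,f-f^\tau\rangle=o(\tau).
\end{equation}

Apply \eqref{eq:approx} to $f^\tau$ on $[t_0,t_0+\tau]$, and use Fatou's
lemma with \eqref{eq:instant}. The times outside $T$ contribute $o(\tau)$.
For $s\in T$, the balls in \eqref{eq:ftau} contain the points $x_i(s)$
and contribute $o(1)$ to \eqref{eq:instant}. Outside them,
$\sum\gamma_s\{x\}^2\le\beta^2+o(1)$. By \eqref{eq:split} and Minkowski's
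inequality, the right side of \eqref{eq:instant} is at most
\begin{equation}\label{eq:bound}
(1+C\beta)[f]\big(\beta+\lambda(t_0)/\sqrt k\big)^2+o(1).
\end{equation}
Finally, $\langle Q(\gamma_s)-Q(\mu),f^\tau\rangle\to0$ for $s\in T$ by
Lemma \ref{lem:regular}(c), and $\langle Q(\mu),f^\tau-f\rangle\to0$ by
dominated convergence. Together with \eqref{eq:near}, this shows that
$\tau^{-1}\langle\gamma_{t_0+\tau}-\mu,f\rangle$ differs from
$\langle Q(\mu),f\rangle$ by at most \eqref{eq:bound}. Let $\tau\to0$ and
then $\beta\to0$.
\end{proof}

\section{Removal of the defect and mass conservation}\label{sec:mass}

We shall keep $\gamma$ where no mass is lost, and replace it on short
intervals covering almost all the remaining times. On each interval we
first join the two end values of $\gamma$ by an approximate solution, and
then correct this into an exact one.

\begin{defn}
Let $I$ be a bounded open interval. A path $b\in C(I;L^1)$ is a
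\emph{subsolution with error $F$} if
$$
\langle b_t-b_s,f\rangle=\int_s^t\langle Q(b_r)+F_r,f\rangle\,dr
$$
for $s,t\in I$ and all $f$, where $F:I\to\cE$ is continuous except for a
locally finite set of jumps. It is \emph{strict} if
\begin{equation}\label{eq:strict}
\sup_I\|b_t\|+\kappa\,\sup_I\|F_t\|_*^{1/2}<M.
\end{equation}
Here $\kappa=\sqrt2\,j/\pi$, and $j=3.8317\ldots$ is the first positive
zero of the Bessel function $J_1$.
\end{defn}

All that will matter about this constant is that $j<3.84$ gives
\begin{equation}\label{eq:kappa}
\kappa^2<3.
\end{equation}

\begin{lemma}\label{lem:bridge}
Suppose $k\ge3$, and let $t_0$ be regular with $\lambda(t_0)>0$. There are
arbitrarily small $\tau>0$ for which a strict subsolution on
$(t_0,t_0+\tau)$ has vague limits $\gamma_{t_0}$ and $\gamma_{t_0+\tau}$
at the two ends. Its values are convex combinations of
$N_\ell*\gamma_{t_0}$ and $N_\ell*\gamma_{t_0+\tau}$, with $\|N\|\le2$.
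\end{lemma}

\begin{proof}
Write $\mu=\gamma_{t_0}$ and $\lambda=\lambda(t_0)$. For $t_0+\tau\in T$
and $0<u<1$ put
$$
\mu_u=(1-u)\mu+u\gamma_{t_0+\tau},\qquad
\ell^2=\beta\tau\min(u,1-u),\qquad b_{t_0+u\tau}=N_\ell*\mu_u .
$$
With $\tilde N=-\mathrm{div}(xN)$, this is a subsolution with error
$$
F=N_\ell*\frac{\gamma_{t_0+\tau}-\mu}{\tau}
\pm\frac{\beta}{2\ell^2}\tilde N_\ell*\mu_u-Q(b).
$$
The function $\tilde N$ is radial and $\int\tilde N=\int|x|^2\tilde N=0$.
By Lemma \ref{lem:norm}(a), the middle term has norm at most
$C_N\beta M$.

Integrate Theorem \ref{thm:defect} over $[t_0,t_0+\tau]$. Since $T$ has
density one at $t_0$, Lemma \ref{lem:regular}(c) yields
$$
\Big\|\frac{\gamma_{t_0+\tau}-\mu}{\tau}-Q(\mu)\Big\|_*
\le\frac{\lambda^2}{k}+o(1).
$$
Also $N_\ell*Q(\mu)\to Q(\mu)$, and $Q(b)\to Q(\mu)$ uniformly by Lemma
\ref{lem:regular}(d). Hence, uniformly on the interval,
$$
\|F\|_*\le\|N\|\frac{\lambda^2}{k}+C_N\beta M+o(1),\qquad
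\|b\|\le\|N\|(M-\lambda)+o(1).
$$
By \eqref{eq:kappa}, $M-\lambda+\kappa\lambda/\sqrt k<M$. So
\eqref{eq:strict} holds if we take first $\|N\|$ close to $1$, then
$\beta$ small, and then $\tau$ small. The end values follow from Lemma
\ref{lem:norm}(a).
\end{proof}

The correction alternates two operations. The first cancels the error at
a known cost in mass. The second adjusts the mass.

\begin{lemma}\label{lem:step}
Let $b$ be a subsolution on $I$ whose error has norm at most $\alpha>0$,
and let $\eta>0$. In each of the following cases there is
$w\in C(I;L^1)$, with $\|w_t\|_*\le\eta\dist(t,\partial I)$, such that
$b+w$ is a subsolution with the stated properties for all $t\in I$.
\begin{enumerate}[(a)]
\item The new error has norm at most $\eta$, and
$$
\|w_t\|\le\kappa\sqrt\alpha+\eta,\qquad
\|w_t\|_{H^{-1}}\le C(\sqrt\alpha+\eta).
$$
\item Given $m\ge\sup_I\|b_t\|$, the new error has norm at most
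$\alpha+\eta$, $\|b_t+w_t\|$ is within $\eta$ of $m$, and
$$
\|w_t\|\le m-\|b_t\|+\eta,\qquad
\|w_t\|_{H^{-1}}\le C(m-\|b_t\|+\eta).
$$
\end{enumerate}
The constant $C$ depends only on $\D$.
\end{lemma}

This lemma is also proved in Appendix \ref{app:proofs}.

\begin{prop}\label{prop:correct}
If $b$ is a strict subsolution on $I$, there is a solution
$\chi\in C(I;L^1)$ such that for all $t\in I$,
$$
\|\chi_t\|=M,\qquad\|\chi_t-b_t\|_*\le\dist(t,\partial I),\qquad
\|\chi_t-b_t\|_{H^{-1}}\le CM.
$$
\end{prop}

\begin{proof}
Let $3r_0$ be the difference of the two sides of \eqref{eq:strict}. Put
$r_n=2^{-n}r_0$, and define $\alpha_n$ by $\kappa\sqrt{2\alpha_n}=r_n/8$.
We construct subsolutions $b^n$ with $\|b^n_t\|\le M-2r_n$ and error of
norm at most $\alpha_n$. Lemma \ref{lem:step}(a), applied to $b$, gives
$b^0$.

Given $b^n$, apply part (b) with $m=M-2r_n$ and
$\eta\le\min(\alpha_n,r_n/8)$. Then apply part (a) with
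$\alpha=2\alpha_n$ and $\eta\le\min(\alpha_{n+1},r_n/8)$. The mass of the
resulting $b^{n+1}$ is within $r_n/2$ of $m$, so
$$
M-3r_n\le\|b^{n+1}_t\|\le M-2r_{n+1}.
$$
For $n\ge1$ it follows that $\|b^{n+1}_t-b^n_t\|\le5r_n$ and
$\|b^{n+1}_t-b^n_t\|_{H^{-1}}\le Cr_n$. The first two increments are at
most $CM$ in both norms. Thus $b^n$ converges in $L^1$, uniformly on $I$,
and the limit is a solution by Lemma \ref{lem:norm}(c). The bound in
$\|\cdot\|_*$ holds if the tolerances $\eta$ have sum at most $1$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Suppose $k\ge3$. Let $\nu\in SM(m_1,m_2)$ be $\G$-invariant, let $\gamma$
be any regularized limit, and let $\varepsilon>0$. There is a solution
$\chi$ of \eqref{eq:euler} on $[0,\infty)$, with $\chi_0=\nu$, such that
\begin{enumerate}[(i)]
\item $\chi_t^+(\D)\le m_1$ and $\chi_t^-(\D)\le m_2$ for every $t$;
\item $\chi_t\in SM(m_1,m_2)$ for almost every $t$;
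\item $\|\chi_t-\gamma_t\|_*\le\varepsilon$ for every $t$.
\end{enumerate}
If $\gamma$ is bounded in $H^{-1}$ on bounded time intervals, so is
$\chi$.
\end{thm}

\begin{proof}
Fix $\tau_0>0$. The intervals $[t_0,t_0+\tau]$ given by Lemma
\ref{lem:bridge}, with $\tau\le\tau_0$, form a Vitali cover of the set of
regular times at which $\lambda>0$. Extract a countable disjoint family
that covers almost all of $\{\lambda>0\}$. In the interior of each chosen
interval, let $\chi$ be the solution given by Proposition
\ref{prop:correct}. On the remaining closed set $Z\ni0$, put
$\chi=\gamma$.

Then $\|\chi_t\|\le M$ for all $t$. Equality holds off $Z$, and almost
everywhere on $Z$ because $\lambda=0$ almost everywhere there.

On each chosen closed interval, $\chi$ is a solution of mass at most $M$
that agrees with $\gamma$ at both ends. So it obeys \eqref{eq:lip} on each
such interval and on $Z$, and hence on $[0,\infty)$. This gives (iii) when
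$\tau_0$ is small. It also shows that $\langle\chi_t,f\rangle$ is
Lipschitz in $t$.

Off $Z$ the derivative of this function is $\langle Q(\chi_t),f\rangle$.
Two Lipschitz functions that agree on $Z$ have the same derivative almost
everywhere on $Z$. Hence Theorem \ref{thm:defect} gives
$$
\frac d{dt}\langle\chi_t,f\rangle=\frac d{dt}\langle\gamma_t,f\rangle
=\langle Q(\gamma_t),f\rangle=\langle Q(\chi_t),f\rangle
\quad\text{for almost every }t\in Z.
$$
Thus $\chi$ is a solution, and (i) and (ii) follow from
\eqref{eq:masses}. The $H^{-1}$ bound follows from the last assertions of
Lemma \ref{lem:bridge} and Proposition \ref{prop:correct}.
\end{proof}

\begin{rem}
The solution $\chi$ need not be $\G$-invariant. If $\lambda=0$ almost
everywhere, then $\chi=\gamma$. Otherwise $\chi\ne\gamma$, and letting
$\varepsilon\to0$ produces infinitely many solutions satisfying (i) and
(ii). In particular, if only one solution satisfies (i), then every
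sequence as in \eqref{eq:approx} converges to it.
\end{rem}

Let us compare this with the recent work on vortex sheets.
\citet[Theorem 1.1]{DW26} obtain infinitely many global solutions for each
finite signed measure in $H^{-1}(\R^2)$. For compactly supported such
measures and any $\varepsilon>0$, \citet[Theorem 2]{Li26} obtains a
solution with $\|\chi_t\|\le M+\varepsilon$. In both papers smooth flows
are glued together near $t=0$, and dipoles are added on top of the
existing vorticity. One cannot simply let $\varepsilon\to0$, since passing
to the limit in \eqref{eq:euler} is again the concentration problem.

The mechanism of Lemma \ref{lem:step}(a), a Lamb--Chaplygin dipole that
cancels the error on time average together with a time corrector, is due
to \citet{BCK24}. Both of the later papers use it with an unspecified
constant in place of $\kappa$. Kernels with vanishing second moment, such
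as \eqref{eq:N}, are used by \citet{DW26}. The new ingredients here are
Theorem \ref{thm:defect}, the treatment of atoms, and the use of the lost
mass to pay for the dipoles.

\section{Planar and periodic flows as special cases}\label{sec:cases}

An arbitrary measure has no symmetry, but three copies of it do. This gives
the first part of the next theorem.

\begin{thm}\label{thm:cases}
\begin{enumerate}[(a)]
\item Let $\nu\in SM(m_1,m_2)$ be any finite signed measure on $\R^2$, or
one of integral zero on a flat torus. There is a random global solution
$\chi$ of \eqref{eq:euler} with $\chi_0=\nu$, drawn uniformly from three
paths (not necessarily distinct), such that
$$
E\|\chi_t^+\|\le m_1,\qquad E\|\chi_t^-\|\le m_2
$$
for every $t\ge0$, with equality for almost every $t$.
\item Let $\nu\in SM(m_1,m_2)$ be a measure on $\R^2$ invariant under a
rotation of order at least three. There is a global solution with
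$\chi_0=\nu$, $\|\chi_t^+\|\le m_1$ and $\|\chi_t^-\|\le m_2$ for every
$t$, and $\chi_t\in SM(m_1,m_2)$ for almost every $t$.
\item Let $\nu$ be any locally finite signed measure of mean zero that is
periodic with respect to a lattice $\Lambda$. If $\Lambda'\subset\Lambda$
is a sublattice of finite index at least three, the conclusion of (b)
holds on $\R^2/\Lambda'$, the masses being taken over a period cell of
$\Lambda'$.
\end{enumerate}
In each case, if $\nu\in H^{-1}$, the solutions can be chosen in
$L^\infty_{\rm loc}([0,\infty);H^{-1})$.
\end{thm}

\begin{proof}
For (a), apply Theorem \ref{thm:main} in case (C), with $k=3$ and a copy
of $\nu$ on each component. The three restrictions of the solution are
solutions starting from $\nu$; choose one uniformly at random. Parts (b)
and (c) are cases (R) and (T), the latter with $\G=\Lambda/\Lambda'$.

If $\nu\in H^{-1}$, use the Yudovich solutions as $\gamma^n$. On a torus
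their energy is conserved. On the plane write their velocity as
$\bar u+v^n$, with $\bar u=K*\rho*\nu$. Then $v^n_0$ is bounded in $L^2$,
$\nabla\bar u\in L^\infty$ and $\bar u\cdot\nabla\bar u\in L^2$. The usual
energy estimate bounds $v^n$ in $L^2$ on bounded time intervals. In both
cases $\gamma$ is locally bounded in $H^{-1}$.
\end{proof}

Conservation in the mean is already a real constraint. Without a bound on
the mass, even a single point vortex can burst into three \citep{GP22}.
With the bound of part (a), the classical motion is the only one.

\begin{prop}\label{prop:rigid}
Let $z_i(t)$, $0\le t\le t_1$, solve the planar point vortex system
without collision, with finitely many nonzero circulations $a_i$. Let
$\chi$ be a random solution of uniformly bounded mass, with
$\chi_0=\sum a_i\delta_{z_i(0)}$ and $E\|\chi_t\|\le\sum|a_i|$ for all
$t$. Then almost surely $\chi_t=\sum a_i\delta_{z_i(t)}$ on $[0,t_1]$.

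Consequently, ``almost every'' cannot be replaced by ``every'' in parts
(a) and (b) of Theorem \ref{thm:cases}.
\end{prop}

The proof is in Appendix \ref{app:collapse}.

We have not proved an energy inequality for our solutions. Two further
problems remain. The first is whether (b) holds without symmetry: for
$k=1$ our dipole costs $\kappa\lambda$, while only $\lambda$ is available.
The second is the equation driven by a Wiener sheet. The path in Lemma
\ref{lem:bridge} uses the future value $\gamma_{t_0+\tau}$, so it would
not be adapted.

\appendix
\section{Auxiliary results}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
We may assume $[f]\le1$. Note that
\begin{equation}\label{eq:dbar}
8\pi|Df|=|f_{11}-f_{22}+2if_{12}|=4|\partial_{\bar z}^2f|.
\end{equation}

(a) Let $A(r)$ be the mean of $f$, or of its periodic lift, on the circle
of radius $r$ about $x$. Then $A''-A'/r$ is the mean of
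$\partial_e^2f-\partial_{e^\perp}^2f$, where $e$ is the radial direction.
So $|(A'/r)'|\le C/r$, and $A'(r)/r=A'(\ell)/\ell+O(|\log(r/\ell)|)$.
Integrating, $A(r)=f(x)+cr^2+O(\ell^2)$ for $r\le C_g\ell$, with $c$
independent of $r$. Now integrate against $g_\ell$.

(b) Fix $N$ as in \eqref{eq:N}. By (a) and \eqref{eq:dbar}, both $f-N*f$
and its image under the elliptic operator $\partial_{\bar z}^2$ are
uniformly bounded. So $f-N*f$ is bounded in $W^{2,4}_{\rm loc}$. Every
third derivative of $f$ is a combination of first derivatives of $f_{12}$
and $f_{11}-f_{22}$. Hence $N*f$ has bounded third derivatives, as well as
a bounded traceless Hessian. On the plane, choose $q_f$ to match its
value, gradient and Laplacian at $0$. On a torus, let $q_f$ be its mean.
Then $N*f-q_f$ is bounded in $C^2_{\rm loc}$.

(c) On the plane, with $e=(x-y)/|x-y|$,
$$
H_f(x,y)=\int_0^1\langle D_{y+s(x-y),e},f\rangle\,ds.
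$$
On a torus $\|\nabla f\|_\infty\le C$ by (b), so the same formula holds
near the diagonal up to $O(|x-y|)$. This gives the bounds. Since $H_q=0$
for $q\in\cP$, (b) gives continuity off the diagonal, and with it
membership in $\cE$.

(d) A radial vorticity is stationary in the plane. So
$Q(g_\ell*\delta_x)$ is zero on the plane, and $O(\ell)$ on a torus. It
remains to note that
$\|g_\ell*\delta_x-g_\ell*\delta_y\|\le C_g|x-y|/\ell$.

(e) By (c) and dominated convergence, $(b,x)\mapsto B(b,\delta_x)$ is
continuous from $L^1\times\D$ to $\cE$. It is therefore uniformly
continuous on compact sets. Integrate it against $w$.
\end{proof}

The Lamb--Chaplygin dipole \citep[see][]{MvH94} is the Lipschitz function
$$
\zeta(x)=-\frac{2j}{J_0(j)}J_1(j|x|)\frac{x_2}{|x|}\quad(|x|<1),
\qquad\zeta(x)=0\quad(|x|\ge1).
$$

\begin{prop}\label{prop:lamb}
The function $\zeta$ is odd and, on the plane,
$$
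Q(\zeta)=-\partial_1\zeta,\qquad\int x\,\zeta(x)\,dx=(0,2\pi),\qquad
\|\zeta\|\le4j=\kappa\sqrt{8\pi^2}.
$$
\end{prop}

\begin{proof}
Let $\psi=-x_2-\zeta/j^2$ in the unit disc and $\psi=-x_2/|x|^2$ outside.
Since $J_1'(j)=J_0(j)$, $\psi$ is $C^1$, and $\Delta\psi=\zeta$ by
Bessel's equation. So $K*\zeta=\nabla^\perp\psi$, which equals
$(1,0)-\nabla^\perp\zeta/j^2$ in the disc. This gives the first identity.
The second follows from $\int_0^1J_1(jr)r^2dr=-J_0(j)/j$. Finally,
$\int_0^1J_1(jr)^2r\,dr=J_0(j)^2/2$. The Cauchy--Schwarz inequality then
gives $\int_0^1|J_1(jr)|r\,dr\le|J_0(j)|/2$, whence $\|\zeta\|\le4j$.
\end{proof}

\section{Proofs of the main lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
(a) Any pair of vague limit points of $\gamma_t^\pm$ has difference $\mu$
and total mass at most $\|\mu\|$. So it is $(\mu^+,\mu^-)$, and no mass
escapes to infinity.

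(b) The first step is the weak atomic convergence of \citet{EK94}; we
include the argument. List the atoms of $\mu$ as $x_1=x,x_2,\ldots$, with
masses $a_i$. Take disjoint closed balls $U_1,\ldots,U_p$ of radius $r$
about the first $p$ of them. By (a),
$\limsup|\gamma_t|(U_i)\le|\mu|(U_i)$, and the largest atom of
$|\gamma_t|$ outside these balls is at most $\sup_{i>p}|a_i|+o(1)$.

Suppose that for some $r$ and $c>0$, along a sequence of times, all atoms
of $|\gamma_t|$ in $U_1$ are at most $|a_1|-c$. This remains true for
smaller $r$, and continuity of $\sum_y\gamma_t\{y\}^2$ on $T$ gives
$$
\sum_ia_i^2\le(|a_1|-c)|\mu|(U_1)+\sum_{i=2}^p|\mu|(U_i)^2
+M\sup_{i>p}|a_i|.
$$
Letting $r\to0$ and then $p\to\infty$ gives a contradiction. So there are
$x(t)\to x$ with $|\gamma_t\{x(t)\}|\to|a_1|$. By (a) the signs agree, and
the remaining mass of $|\gamma_t|$ in any shrinking ball about $x$ tends
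to zero.

To estimate $d=|x(t)-x|$, assume $d>0$. With $\varphi$ as in the proof of
Theorem \ref{thm:defect} and $\eta>0$, let $\psi$ be the compactly
supported radial function with $\psi'(r)=-2r\varphi(\eta\log r)$. Then
$\psi(0)-\psi(1)=1$. Also $[\psi]\le C\eta$, because
$\psi''-\psi'/r=O(\eta)$. By the previous paragraph and \eqref{eq:lip},
$$
|a_1|+o(1)=\big|\big\langle\mu-\gamma_t,\psi(|\cdot-x|/d)\big\rangle\big|
\le CM^2\eta\,\tau/d^2.
$$
Since $\eta$ is arbitrary, $d^2=o(\tau)$.

(c) and (d). Put $B_\ell(x,y)=B(N_\ell*\delta_x,N_\ell*\delta_y)$ and
$B_0(x,y)=B(\delta_x,\delta_y)$. These kernels are uniformly bounded in
$\cE$, and $B_\ell\to B_0$ locally uniformly off the diagonal. Let each of
$\mu',\mu''$ stand for $\mu$ or $\gamma_t$, and let $x_i',x_i''$ stand for
$x_i$ or $x_i(t)$ accordingly. We claim that for each $p$, uniformly in
$0\le\ell\le\sqrt{\beta\tau}$,
\begin{equation}\label{eq:pairs}
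\Big\|\iint B_\ell\,d\mu'd\mu''-Q(\mu)\Big\|_*
\le M^2\sum_{i\le p}\|B_\ell(x_i',x_i'')\|_*+C\sum_{i>p}a_i^2+o(1).
\end{equation}
Split the integral by a continuous cutoff supported in $|x-y|\le r$ and
equal to one near the diagonal. By (a), the outer part converges in $\cE$
to the outer part of $Q(\mu)$, which tends to $Q(\mu)$ as $r\to0$. In the
inner part, set aside the $p$ points $(x_i',x_i'')$. The remaining mass
of $|\mu'|\otimes|\mu''|$ has upper limit at most
$|\mu|\otimes|\mu|\{|x-y|\le r\}-\sum_{i\le p}a_i^2$. This tends to
$\sum_{i>p}a_i^2$ as $r\to0$, proving \eqref{eq:pairs}.

Taking $\ell=0$ and $\mu'=\mu''=\gamma_t$ gives (c). For (d), expand $Q$
bilinearly and use Lemma \ref{lem:norm}(d). In the two square terms
$x_i'=x_i''$, so $B_\ell(x_i',x_i'')=O(\ell)$. The cross term has weight
$2u(1-u)$, and by (b)
$$
u(1-u)\frac{|x_i(t)-x_i|}{\ell}\le\frac{|x_i(t)-x_i|}{\sqrt{\beta\tau}}
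\to0.
$$
Let $t\to t_0$ and then $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}(a)]
It is enough to obtain a new error of norm at most $C\eta$. Take a locally
finite partition of $I$ into relatively compact intervals, on each of
which the error is within $\eta$ of a constant $F\in\cE$ with
$\|F\|_*\le\alpha$. We construct $w$ on one such interval, say $[0,t_1]$,
so that it vanishes at both ends. Fix $N$ with $\|N\|\le2$.

\emph{Decomposition of the error.} The map
$f\mapsto\langle D_{x,e},f\rangle$ takes values in $C_0(\D\times S^1)$,
with sup norm $[f]$. By the Hahn--Banach and Riesz theorems,
$F=\int D_{x,e}\,R(dx,de)$ with $\|R\|\le\alpha$. Since
$D_{x,e^\perp}=-D_{x,e}$, we may take $R$ nonnegative and of mass exactly
$\alpha$. For $h>0$ put
$$
S_{x,e}=\frac1h\int_0^hD_{x+se,e}\,ds,\qquad
\langle S_{x,e},f\rangle
=\frac{e^\perp\cdot\{\nabla f(x+he)-\nabla f(x)\}}{4\pi h}.
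$$
By Lemma \ref{lem:norm}(b), $S_{x,e}$ is a bounded continuous
$\cE$-valued function of $(x,e)$. Now $\rho_r*F\to F$ as $r\to0$, and
$\|\rho_r*(D_{x,e}-S_{x,e})\|_*\le Ch/r$. Moreover $\rho_r*S_{x,e}$ is an
average of translates of $S_{x,e}$. Approximating the resulting Bochner
integral by a finite sum, we find $h$ and $(x_i,e_i)$ with
\begin{equation}\label{eq:segments}
\Big\|F-\frac\alpha p\sum_{i=1}^pS_{x_i,e_i}\Big\|_*\le\eta.
\end{equation}

\emph{The dipole.} Let $A=(\alpha/8\pi^2)^{1/2}$ and $P_0>h/A$. Choose a
smooth $a:[0,P_0]\to[0,A]$ that vanishes near the ends and has integral
$h$. Repeat it $p$ times, on $[0,P]$ with $P=pP_0$. During the $i$th
repetition let $e=e_i$, and let $z(s)$ start at $x_i$ and satisfy
$\dot z=ae$. Let $\zeta^e$ be $\zeta$ rotated so that it travels in the
direction $e$. For small $d>0$ put
$$
v(s)=a(s)\,\zeta^e_d(\cdot-z(s)),\qquad
G^d(s)=d^{-1}\dot a(s)\,\zeta^e_d(\cdot-z(s)).
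$$
The path $v$ is $C^1$ in $L^1$. By Proposition \ref{prop:lamb} and
Poincar\'e's inequality,
\begin{equation}\label{eq:v}
\|v\|\le\kappa\sqrt\alpha,\qquad\|v\|_{H^{-1}}\le C\sqrt\alpha,\qquad
d^{-1}\dot v-Q(v)=G^d+O(d).
\end{equation}
The remainder is measured in $\cE$. It comes from the smooth part of the
periodic kernel and is absent on the plane.

Define $\langle G(s),f\rangle=2\pi\dot a(s)\,e^\perp\cdot\nabla f(z(s))$.
As $\zeta^e$ is odd with first moment $2\pi e^\perp$, the difference
$G^d-G$ annihilates $\cP$. So does $G-N_\ell*G$. We may therefore test
both on the functions $f-q_f$ of Lemma \ref{lem:norm}(b), whose gradients
are locally equicontinuous. This gives
\begin{equation}\label{eq:G}
\lim_{d\to0}\sup_s\|G^d-G\|_*=0,\qquad
\lim_{\ell\to0}\sup_s\|G-N_\ell*G\|_*=0.
\end{equation}

Integrating by parts, the mean of $G$ over $[0,P]$ is
$$
\bar G=-\frac{8\pi^2}{P}\int_0^Pa(s)^2D_{z(s),e}\,ds.
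$$
Over the $i$th repetition, $\int aD_{z,e}\,ds=hS_{x_i,e_i}$ and
$\int a(A-a)\,ds\le A(AP_0-h)$. Hence $\bar G$ tends in norm to
$-\frac\alpha p\sum S_{x_i,e_i}$ as $P_0\downarrow h/A$. By
\eqref{eq:segments}, we can fix $P_0$ so that $\|\bar G+F\|_*\le2\eta$.
Then fix $\ell$ so small that
\begin{equation}\label{eq:ell}
\sup_s\|G-N_\ell*G\|_*\le\eta,\qquad\|N_\ell*\bar G+F\|_*\le5\eta.
\end{equation}

\emph{The corrector.} Put $c(s)=-\int_0^sN_\ell*(G-\bar G)\,ds'$. This is
smooth and compactly supported, does not depend on $d$, and vanishes at
$s=0$ and $s=P$. Extend $v$ and $c$ periodically. For $d$ such that
$t_1/(Pd)$ is an integer, set
$$
w_t=v(t/d)+d\,c(t/d).
$$
By \eqref{eq:v},
$$
\partial_tw-Q(w)=(G^d-G)+(G-N_\ell*G)+N_\ell*\bar G+O(d).
$$
The error of $b+w$ is that of $b$ plus $\partial_tw-Q(w)-2B(b,w)$. It is
piecewise continuous in $\cE$, since $G^d-N_\ell*G$ is continuous in
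$L^1$, has compact support and annihilates $\cP$. By Lemma
\ref{lem:norm}(e), $B(b,w)\to0$ uniformly as $d\to0$. So \eqref{eq:G} and
\eqref{eq:ell} bound the new error by $8\eta$ for small $d$.

The bounds on $w$ in $L^1$ and $H^{-1}$ follow from \eqref{eq:v}. Finally,
$\|\partial_tw\|_*$ is bounded uniformly in $d$, and $w$ vanishes at
multiples of $Pd$. So $\|w_t\|_*=O(d)$, which is at most
$\eta\dist(t,\partial I)$ for small $d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}(b)]
Fix a radial $\xi\in C_c^\infty(\R^2)$ with $\|\xi\|=1$ and
$\int\xi=\int|x|^2\xi=0$, and centre $\xi_d$ at some point of $\D$. By
Lemma \ref{lem:norm}(a) and (d), $\|\xi_d\|_*\to0$ and
$\|Q(\xi_d)\|_*\to0$. Also $\|\xi_d\|_{H^{-1}}\le C$.

Let $a\ge0$ be smooth with compact support in $I$. Adding $a(t)\xi_d$ to a
subsolution $b$ changes its error by
$$
a'\xi_d-a^2Q(\xi_d)-2aB(b,\xi_d),
$$
which tends to zero uniformly as $d\to0$, by Lemma \ref{lem:norm}(e).
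Moreover $\|b_t+a(t)\xi_d\|\to\|b_t\|+a(t)$ uniformly, because $b_t$ is
uniformly integrable for $t$ in the support of $a$.

Now choose a smooth nonnegative function within $\eta/2$ of $m-\|b_t\|$.
Write it as a locally finite sum $\sum_{i\ge1}a_i$ of functions of the
above kind. Add the terms $a_i\xi_{d_i}$ one after another, taking $d_i$
so small that the $i$th discrepancies in error and in mass are at most
$2^{-i-1}\eta$, and
$\|a_i(t)\xi_{d_i}\|_*\le2^{-i}\eta\dist(t,\partial I)$. Then
$w=\sum a_i\xi_{d_i}$ has the required properties.
\end{proof}

\section{Necessity of the exceptional times}\label{app:collapse}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
We use localized moments of inertia, in the spirit of \citet{MP94} and
\citet{CJ98}. Choose $r$ so that the vortices stay at least $5r$ apart.
Let $\phi$ be smooth, supported in $|x|\le r$, equal to $1-|x|^2/r^2$ for
$|x|\le r/2$, and with $0\le\phi(x)<1$ for $x\ne0$. Let $\psi$ be smooth,
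supported in $|x|\le2r$, and equal to $1$ for $|x|\le r$. With
$M=\sum|a_i|$ put
\begin{gather*}
f=\sum_i\mathrm{sgn}(a_i)\,\phi(\cdot-z_i),\qquad
b_i=\langle\chi,\psi(\cdot-z_i)\rangle-a_i,\\
X=\|\chi\|-\langle\chi,f\rangle,\qquad Y=M-\langle\chi,f\rangle.
\end{gather*}
The hypothesis says that $EX\le EY$. If
$\varrho(x)=\min(1,\min_i|x-z_i|)$, then $X\ge c\int\varrho^2d|\chi|$. In
particular the mass outside the discs $U_i=\{|x-z_i|<r/2\}$ is $O(X)$, and
$\chi(U_i)=a_i+b_i+O(X)$.

Equation \eqref{eq:euler} extends in the usual way to test functions that
depend on time. The gradient of $\psi(\cdot-z_i)$ vanishes on all the
discs, so $|\dot b_i|\le CX$. Next, $H_f=0$ on each $U_i\times U_i$, and
$|\nabla f|\le C\varrho$. For $x\in U_i$ and $y\in U_l$, $l\ne i$, we have
$K(x-y)=K(z_i-z_l)+O(\varrho(x)+\varrho(y))$. Therefore
$$
-\dot Y=\sum_i\Big(\int_{U_i}\nabla f\,d\chi\Big)\cdot
\Big(\sum_{l\ne i}\chi(U_l)K(z_i-z_l)-\dot z_i\Big)+O(X).
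$$
As $\dot z_i=\sum_{l\ne i}a_lK(z_i-z_l)$, this gives
$|\dot Y|\le C(X+\sum|b_i|)$.

Both $Y$ and the $b_i$ vanish at $t=0$. Gronwall's inequality, applied to
$EY+\sum E|b_i|$, shows that $EY=0$ and $E|b_i|=0$ throughout. Hence
$EX=0$, and $\chi_t=\sum a_i\delta_{z_i(t)}$ almost surely. By continuity
this holds for all $t\le t_1$ simultaneously.

For the last assertion we recall a symmetric collapse
\citep[see][]{Koi85}. Identify $\R^2$ with $\mathbb C$ and fix $k\ge3$.
Put circulation $a_1$ at the vertices of the regular $k$-gon centred at $0$
with vertex $z_1$, and $a_2$ at those of the one with vertex $z_2$. With
$w=(z_2/z_1)^k$, the point vortex system reads
$$
2\pi i\,z_1\dot{\bar z}_1=\frac{k-1}2a_1+\frac{ka_2}{1-w},\qquad
2\pi i\,z_2\dot{\bar z}_2=\frac{k-1}2a_2-\frac{ka_1w}{1-w}.
$$
Choose $a_1>0>a_2$ with $(k-1)(a_1^2+a_2^2)+2ka_1a_2=0$, and initial
radii with $a_1|z_1|^2+a_2|z_2|^2=0$. Then
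$a_1z_1\dot{\bar z}_1+a_2z_2\dot{\bar z}_2=0$, so
$\dot z_1/z_1=\dot z_2/z_2$. By homogeneity the motion is self-similar,
$w$ is constant, and
$$
\frac d{dt}|z_1|^2=\frac{ka_2}{\pi}\,\mathrm{Im}\frac1{1-w}.
$$
This is a negative constant if $\mathrm{Im}\,w>0$, so all the vortices
reach the origin at a finite time $t_*$. By the first part and continuity,
every solution as in Theorem \ref{thm:cases}(a) or (b) equals
$k(a_1+a_2)\delta_0$ at time $t_*$. Its mass is then strictly less than
the initial one.
\end{proof}

\end{document}
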